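\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[letterpaper,margin=1.02in]{geometry}
\usepackage{hyperref}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\secat}{\operatorname{secat}}
\newcommand{\msecat}{\operatorname{msecat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Der}{\mathcal D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Module sectional category and a Whitehead square]{Sectional category, module sectional category\\ and a Whitehead square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Parent's theorem that a map of rational spaces with a homotopy retraction can have $\msecat(p)=2<\secat(p)=3$. The proof works directly on the eleven cells of the target. The second Ganea fibration has a section off one cell, and the obstruction on that cell is a Whitehead square, which a module retraction does not detect.
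\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
A map $p:X\to Y$ has sectional category $\secat(p)\le n$ when $Y$ is a union of $n+1$ open sets over each of which $p$ has a homotopy section. By a theorem of Schwarz \cite{Schwarz1966}, this amounts to the existence of a section of the fibrewise join of $n+1$ copies of $p$.

Fern\'andez Su\'arez, Ghienne, Kahl and Vandembroucq \cite{FGKV2006} obtained a lower bound $\msecat(p)$ by asking only for a module retraction on the rational cochains of this join. For rational spaces the bound is exact when $X$ is a point, by Hess \cite{Hess1991}, but it fails to be exact for certain fibrations with even-dimensional spherical fibre, studied by Stanley \cite{Stanley2000}.

Carrasquel-Vera conjectured that it is exact whenever $p$ has a homotopy retraction, that is, a map $r:Y\to X$ with $rp\simeq\id_X$ \cite[Conjecture~3.4]{CV2017}. Parent recently disproved the conjecture by means of the following theorem, of which we give a new proof.

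\begin{theorem}[{Parent \cite[Theorem~1.1]{Parent2026}}]\label{thm:main}
There exist simply connected rational spaces $X$ and $Y$ of finite rational type, and a map $p:X\to Y$ with a homotopy retraction, such that
\[
 \msecat(p)=2<\secat(p)=3.
\]
The minimal Sullivan model of $X$ is $(\Lambda(a,b),d)$, with $|a|=6$, $|b|=17$, $da=0$ and $db=a^3$. The space $Y$ is rationally hyperbolic, and it arises by rationalizing a simply connected CW complex of dimension twelve with eleven cells. Its rational cohomology is finite dimensional, is zero above degree twelve, and has dimension two in degree twelve.
\end{theorem}

Parent builds an infinitely generated Sullivan algebra together with a semifree resolution of the cube of an ideal, controls both by a coefficient functional, and applies Carrasquel-Vera's algebraic characterization of the two invariants. He then computes a Quillen model and finds that $Y$ has eleven cells. We take this cell complex as the starting point, and need neither the models nor the characterization.

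The complex contains the four-skeleton $Z$ of $\CP^\infty\times\CP^\infty$ and a six-sphere $c$. Its two top cells are attached by $[c,c]$ and $[c+\lambda,c+\lambda]$, where $\lambda\in\pi_6(Z)$. If $\secat(p)$ were at most two, some map $Y\to Z$ would restrict to an equivalence on $Z$. Since nonzero rational classes in $\pi_6(Z)$ have nonzero Whitehead squares, this map would annihilate both $c$ and $c+\lambda$, which is absurd. On the other hand, the threefold join of $p$ has a section over all cells but one, and the obstruction on the last cell is a Whitehead square in the fibre. For a module retraction it is enough that this obstruction vanish in homology.

The space, the idea of two incompatible quadratic equations, and the argument for hyperbolicity are Parent's \cite[Section~7 and Appendix~B]{Parent2026}. Our obstruction classes are Hopf invariants in the sense of Berstein and Hilton \cite{BH1960}, as extended to sectional category by Gonz\'alez, Grant and Vandembroucq \cite{GGV2019}. The view of module category as a fibrewise stable invariant, which lies behind Lemma~\ref{lem:last-cell}, comes from Scheerer and Stelzer \cite{SS1999} and from Scheerer, Stanley and Tanr\'e \cite{SST2002}. Stanley's example can also be read as a Whitehead square in a fibre. The new step is the construction of the partial section in Section~\ref{sec:square}.

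Section~\ref{sec:joins} collects what we need about fibrewise joins, and Section~\ref{sec:last-cell} shows how a partial section yields a module retraction. The map is defined in Section~\ref{sec:target}. Section~\ref{sec:square} computes $\msecat(p)$, and Section~\ref{sec:lower} computes $\secat(p)$ and finishes the proof. Appendix~\ref{app:higher} shows that the same argument gives $\msecat(p)=n<\secat(p)=n+1$ for every $n\ge2$.

\section{Fibrewise joins and module retractions}\label{sec:joins}
Homology and cohomology have rational coefficients unless another ring is shown. Brackets denote Whitehead products. We refer to \cite{FHT2001} for rational homotopy theory, and write $A(-)$ for Sullivan's functor $A_{PL}$. The rational Hurewicz theorem is used in the following form: for an $r$-connected space with $r\ge1$, the map $\pi_k\otimes\Q\to H_k$ is an isomorphism for $1\le k\le2r$.

Let $p:X\to Y$ be a map of simply connected CW complexes, replaced by a fibration with fibre $F$. The fibrewise join of $n+1$ copies of $p$ is the Ganea fibration
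\[
 F_n=F^{*(n+1)}\longrightarrow G_n(p)\xrightarrow{\ g_n\ }Y.
\]
When $X$ is a point we write $G_n(Y)$. Since $F$ is connected, $F_n\simeq\Sigma^nF^{\wedge(n+1)}$ is $2n$-connected. If $X$ and $Y$ are rational, so are $F_n$ and $G_n(p)$. We use three standard facts; see \cite[Section~2]{FGKV2006} and \cite[Section~3]{GGV2019}.
\begin{enumerate}[label=\textup{(J\arabic*)}]
\item\label{J1} One has $\secat(p)\le n$ if and only if $g_n$ has a section.
\item\label{J2} There are inclusions $G_{n-1}(p)\subset G_n(p)$ over $Y$, and the maps of fibres $F_{n-1}\to F_n$ are nullhomotopic.
\item\label{J3} A homotopy commutative square from $p'$ to $p$ induces maps $G_n(p')\to G_n(p)$ over the map of bases, compatible with these inclusions. On fibres they are the joins of the map $F'\to F$.
\end{enumerate}

By definition, $\msecat(p)$ is the least $n$ such that $g_n^*:A(Y)\to A(G_n(p))$ has a left inverse in the derived category $\Der(A(Y))$ of differential $A(Y)$-modules. If some product of $n$ classes in the kernel of $p^*:H^*(Y)\to H^*(X)$ is nonzero, then $\msecat(p)\ge n$ \cite[Section~5]{FGKV2006}.

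Even when $g_n$ has no section, it has one on homotopy groups; compare \cite[Section~4]{GGV2019}.

\begin{lemma}\label{lem:sigma}
Let $n\ge2$. The map $\pi_*(F_n)\to\pi_*(G_n(p))$ is injective, and $(g_n)_*$ has a right inverse
\[
 \sigma:\pi_*(Y)\longrightarrow\pi_*(G_n(p))
\]
which is additive and preserves Whitehead products. For $\theta\in\pi_*(Y)$, the class $\sigma\theta$ is the image of any lift of $\theta$ to $G_{n-1}(p)$.
\end{lemma}
\begin{proof}
For $j\ge1$, the connecting map $\pi_k(Y)\to\pi_{k-1}(F_j)$ factors through $\pi_{k-1}(F_{j-1})$, so it is zero by \ref{J2}. Taking $j=n$ gives the injectivity. Taking $j=n-1$ shows that every $\theta$ lifts to $G_{n-1}(p)$. Two lifts differ by a class from $F_{n-1}$, which dies in $G_n(p)$, again by \ref{J2}. Hence $\sigma$ is well defined. A sum or Whitehead product of lifts is a lift of the sum or Whitehead product, so $\sigma$ preserves both operations.
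\end{proof}

We regard $\pi_*(F_n)$ as the kernel of $(g_n)_*$.

\section{Extension over the last cell}\label{sec:last-cell}
Let $g:G\to Y$ be a fibration of simply connected rational spaces, with simply connected fibre $\Phi$. Consider a subcomplex $L\cup_\theta D$ of $Y$, where $D$ is the cone on a rational sphere $S$ of dimension $k\ge2$. Let $G_D\to D$ be the pullback of $g$. Since $D$ is contractible, $G_D\simeq\Phi$.

A section $s$ of $g$ over $L$ pulls back to a section $s_S:S\to G_D$. Its homotopy class
\[
 \omega(s)\in\pi_k(\Phi)
\]
is the usual obstruction: $s$ extends over the cell if and only if $\omega(s)=0$. The image of $\omega(s)$ in $\pi_k(G)$ is $s_*\theta$.

\begin{lemma}\label{lem:last-cell}
Suppose that $Y=L\cup_\theta D$, and that $g$ has a section $s$ over $L$ such that the Hurewicz image of $\omega(s)$ in $H_k(\Phi)$ is zero. Then $g^*:A(Y)\to A(G)$ has a left inverse in $\Der(A(Y))$.
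\end{lemma}
\begin{proof}
Choose a section $t$ of $G_D\to D$. Its restriction $t_S$ to $S$ is nullhomotopic, so by hypothesis the two $A(D)$-linear maps
\[
 s_S^*,\ t_S^*:A(G_D)\longrightarrow A(S)
\]
agree in cohomology. The unit $\Q\to A(D)$ is a quasi-isomorphism. Thus restriction of scalars $\Der(A(D))\to\Der(\Q)$ is an equivalence, and morphisms in $\Der(A(D))$ are determined by their effect on cohomology. It follows that $s_S^*=t_S^*$ in $\Der(A(D))$, and hence in $\Der(A(Y))$.

The pushout $Y=L\cup_\theta D$ gives a Mayer--Vietoris triangle
\[
 A(Y)\longrightarrow A(L)\oplus A(D)\xrightarrow{\ \delta\ }A(S)
\]
in $\Der(A(Y))$, where $\delta$ is the difference of the two restrictions \cite[Proposition~13.5]{FHT2001}. Let $\bar t:D\to G$ be the composite of $t$ with $G_D\to G$. The map $(s^*,\bar t^{\,*}):A(G)\to A(L)\oplus A(D)$ is $A(Y)$-linear. Its composite with $\delta$ factors through $s_S^*-t_S^*=0$, so it lifts to a morphism $\rho:A(G)\to A(Y)$ in $\Der(A(Y))$.

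An endomorphism of $A(Y)$ in this category is determined by the image of $1\in H^0(Y)=\Q$. The class $\rho g^*(1)$ restricts to $s^*g^*(1)=1$ on $L$. Therefore $\rho g^*=\id$.
\end{proof}

\section{The eleven-cell target}\label{sec:target}
We begin with ordinary CW complexes. Put $K=\CP^\infty\times\CP^\infty=K(\Z^2,2)$. Let $Z_j$ be its $2j$-skeleton, and let $W_j$ be the homotopy fibre of $Z_j\subset K$. We abbreviate
\[
 P=Z_1=S^2\vee S^2,\qquad Z=Z_2.
\]

\begin{lemma}\label{lem:skeleta}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $j\ge1$, the map $W_{j-1}\to W_j$ is nullhomotopic.
\item One has $\pi_6(Z)\otimes\Q\ne0$ and $\pi_7(Z)\otimes\Q=0$. Every nonzero $\nu\in\pi_6(Z)\otimes\Q$ satisfies $[\nu,\nu]\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to homotopy, $W_j$ is the total space of the universal $S^1\times S^1$-bundle over $Z_j$. It is thus a finite complex of dimension $2j+2$ and Euler characteristic zero. It is $2j$-connected, because $\pi_k(W_j)=\pi_{k+1}(K,Z_j)$ and the cells of $K$ outside $Z_j$ have dimension at least $2j+2$. Since $W_{j-1}$ has dimension $2j$, this proves (i).

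The group $H_5(W_2;\Z)=\pi_6(K,Z)=H_6(K,Z;\Z)$ has rank four, the number of six-cells of $K$. The Euler characteristic then gives $\dim H_6(W_2)=3$. By the rational Hurewicz theorem, $W_2$ is rationally a wedge of four five-spheres and three six-spheres, and $\pi_k(W_2)\otimes\Q=H_k(W_2)$ for $k=6,7$. A nonzero rational class of degree six projects nontrivially to one of the six-spheres, where its Whitehead square is nonzero. Finally, $W_2\to Z$ is an isomorphism on $\pi_k$ for $k\ge3$.
\end{proof}

Fix any $\lambda\in\pi_6(Z)$ of infinite order, and let
\[
 N=(Z\times *)\cup(P\times S^6)\subset Z\times S^6.
\]
Denote by $c\in\pi_6(N)$ the class of $S^6$. Then $N$ is obtained from $Z\vee S^6$ by attaching two eight-cells along the products $[\alpha,c]$, where $\alpha$ runs through the two spheres of $P$. Define
\begin{equation}\label{eq:spaces}
 Y'=N\cup_{[c+\lambda,c+\lambda]}e^{12},\qquad
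 Y=Y'\cup_{[c,c]}e^{12},\qquad
 X=S^6\cup_{[c,c]}e^{12},
\end{equation}
and let $p:X\to Y$ be the inclusion.

\begin{proposition}\label{prop:target}
The map $p$ has a retraction. The rationalizations of $X$ and $Y$ have all the properties which Theorem~\ref{thm:main} asserts of the two spaces.
\end{proposition}
\begin{proof}
The projection $N\to S^6\subset X$ fixes $c$ and annihilates $\lambda$. It sends both attaching classes to $[c,c]=0\in\pi_{11}(X)$, so it extends to a map $Y\to X$ which is the identity on $X$.

The Whitehead square of $S^6$ has Hopf invariant $\pm2$. Hence $H^*(X)=\Q[a]/(a^3)$ with $|a|=6$, and $X$ has the stated minimal model.

The complex $Y$ has $1,2,3,1,2,2$ cells in dimensions $0,2,4,6,8,12$, respectively, and eleven in all. These dimensions are even, so $Y$ is simply connected and its Betti numbers are the numbers of cells. In particular its top cohomology has dimension two, and $H^*(Y)$ does not satisfy Poincar\'e duality. The cohomology of a rationally elliptic space does satisfy it \cite{Halperin1977}. Thus $Y$ is rationally hyperbolic.
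\end{proof}

From now on, all these spaces are rationalized cell by cell \cite[Section~9]{FHT2001}, with no change of notation. The attaching maps and Lemma~\ref{lem:skeleta}(ii) give the following relations in $\pi_*(Y)$, for $\alpha\in\pi_2(P)$:
\begin{equation}\label{eq:relations}
 [\alpha,c]=0,\qquad[\alpha,\lambda]=0,\qquad
 [c+\lambda,c+\lambda]=0,\qquad[c,c]=0.
\end{equation}
The second already holds in $\pi_7(Z)=0$.

\section{The Whitehead square and module sectional category}\label{sec:square}
Write $g:G\to Y$ for the fibration $g_2:G_2(p)\to Y$, and $\Phi=F*F*F$ for its four-connected fibre. Let $\sigma$ be as in Lemma~\ref{lem:sigma}. The following lemma explains the purpose of the eight-cells.

\begin{lemma}\label{lem:commute}
For every $\mu\in\pi_6(\Phi)$, one has $[\sigma c,\mu]=0$ in $\pi_{11}(G)$.
\end{lemma}
\begin{proof}
The inclusion $i:S^6\to P\times S^6$ is the product of $*\to P$ with the identity of $S^6$, so $G_2(i)=G_2(P)\times S^6$. The inclusions $S^6\subset X$ and $P\times S^6\subset Y$ form a square from $i$ to $p$. By \ref{J3}, they induce a map
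\[
 u:G_2(P)\times S^6\longrightarrow G.
\]
The restriction of $u$ to $*\times S^6$ lifts $c$ and factors through $G_0(p)\subset G_1(p)$. It therefore represents $\sigma c$. Whitehead products between the two factors of a product vanish, so it suffices to show that $\mu$ comes from $G_2(P)$.

On fibres, $u$ is the threefold join of the composite $\Omega P\to\Omega Y\to F$. The pair $(Y,P)$ is three-connected and $X$ is five-connected. Hence this composite is a two-connected map, and is onto on $H_1$ and $H_2$. Now $H_6(\Phi)$ is the degree-four part of $\widetilde H_*(F)^{\otimes3}$, which involves only $H_1(F)$ and $H_2(F)$. So $(\Omega P)^{*3}\to\Phi$ is onto on $H_6$. Both joins are rational and four-connected, and the Hurewicz theorem shows that the map is onto on $\pi_6$.
\end{proof}

We now choose a section adapted to the cell attached by $[c+\lambda,c+\lambda]$, and leave the obstruction on the cell of $X$.

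\begin{proposition}\label{prop:section}
The fibration $g$ has a section $s$ over $Y'$ whose obstruction on the last cell is
\[
 \omega(s)=[\mu,\mu]\in\pi_{11}(\Phi)
\]
for some $\mu\in\pi_6(\Phi)$.
\end{proposition}
\begin{proof}
Since $\pi_*(\Phi)\to\pi_*(G)$ is injective, the obstruction on a cell with attaching class $\theta$ can be identified with $s_*\theta$.

As $\Phi$ is four-connected, there is a section $s$ over $Z$, and $s_*\alpha=\sigma\alpha$ for all $\alpha\in\pi_2(P)$. Put
\[
 \mu=\sigma\lambda-s_*\lambda\in\ker g_*=\pi_6(\Phi).
\]
The class $\sigma c+\mu$ projects to $c$, so by homotopy lifting it is represented by a section over $S^6$. This extends $s$ to $Z\vee S^6$, with
\begin{equation}\label{eq:choice}
 s_*c=\sigma c+\mu,\qquad s_*(c+\lambda)=\sigma(c+\lambda).
\end{equation}

For the eight-cells, use $[\alpha,\lambda]=0$ in $Z$, and then \eqref{eq:choice} and \eqref{eq:relations}:
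\[
 s_*[\alpha,c]=s_*[\alpha,c+\lambda]
 =[\sigma\alpha,\sigma(c+\lambda)]=\sigma[\alpha,c+\lambda]=0.
\]
Thus $s$ extends to $N$. It extends further to $Y'$, because
\[
 s_*[c+\lambda,c+\lambda]=\sigma[c+\lambda,c+\lambda]=0.
\]
On the last cell, \eqref{eq:relations} and Lemma~\ref{lem:commute} give
\[
 s_*[c,c]=\sigma[c,c]+2[\sigma c,\mu]+[\mu,\mu]=[\mu,\mu].\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:upper}
One has $\msecat(p)=2$ and $\secat(p)\le3$.
\end{corollary}
\begin{proof}
The class $\omega(s)$ is a Whitehead product in $\Phi$, so its Hurewicz image is zero. Lemma~\ref{lem:last-cell} gives $\msecat(p)\le2$. Some $x\in H^2(Y)$ restricts to a generator on $\CP^2\subset Z$. Then $x^2\ne0$ and $p^*x=0$, so $\msecat(p)\ge2$.

Now regard $s$ as a partial section of $G_3(p)\to Y$. Its obstruction is the image of $\omega(s)$ under the nullhomotopic map $F_2\to F_3$. Hence it extends over $Y$, and $\secat(p)\le3$ by \ref{J1}.
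\end{proof}

\section{The obstruction to a global section}\label{sec:lower}
The first lemma is an elementary case of the comparison, due to F\'elix and Halperin \cite{FH1982}, between Ganea spaces and truncated Sullivan models.

\begin{lemma}\label{lem:lift}
For each $j\ge0$, the map $G_j(K)\to K$ lifts up to homotopy to $Z_j$.
\end{lemma}
\begin{proof}
Replace the inclusions $Z_j\subset K$ by their mapping path fibrations. The case $j=0$ is clear. Let $h:G_{j-1}(K)\to Z_{j-1}$ be a lift, and let $\Psi$ be the fibre of $G_{j-1}(K)\to K$. By Ganea's fibre--cofibre construction \cite{Ganea1967}, the space $G_j(K)$ is equivalent over $K$ to $G_{j-1}(K)\cup C\Psi$, the cone being sent to the base point. The map $h$ carries $\Psi$ into $W_{j-1}$, which contracts inside the fibre $W_j$ by Lemma~\ref{lem:skeleta}(i). This contraction extends $h$ over the cone to a lift with values in $Z_j$.
\end{proof}

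\begin{proposition}\label{prop:lower}
The fibration $g:G\to Y$ has no section.
\end{proposition}
\begin{proof}
Since $H^2(Y)\cong H^2(Z)$, the inclusion $Z\subset K$ extends to a map $\kappa:Y\to K$. The composite $\kappa p$ is nullhomotopic because $H^2(X)=0$. By \ref{J3}, there is a map $G\to G_2(K)$ over $\kappa$.

Suppose $g$ has a section. Composing it with this map and with the lift of Lemma~\ref{lem:lift} gives a homotopy lift
\[
 f:Y\longrightarrow Z
\]
of $\kappa$. As $H^*(K)\to H^*(Z)$ is onto, $f|_Z$ induces the identity in cohomology. It is therefore a homotopy equivalence, and $f_*\lambda\ne0$. But \eqref{eq:relations} gives
\[
 [f_*c,f_*c]=0,\qquad[f_*c+f_*\lambda,\,f_*c+f_*\lambda]=0.
\]
By Lemma~\ref{lem:skeleta}(ii), both $f_*c$ and $f_*c+f_*\lambda$ are zero. Hence $f_*\lambda=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the rationalization of the inclusion $p:X\to Y$ defined by \eqref{eq:spaces}. Proposition~\ref{prop:target} supplies the retraction and the assertions about $X$ and $Y$. Corollary~\ref{cor:upper} gives $\msecat(p)=2$ and $\secat(p)\le3$, while Proposition~\ref{prop:lower} and \ref{J1} give $\secat(p)>2$.
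\end{proof}

\appendix
\section{Higher values}\label{app:higher}
This appendix is not needed for Theorem~\ref{thm:main}.

\begin{proposition}
For every $n\ge2$, there is a map $p$ between rationalizations of finite simply connected complexes which has a homotopy retraction and satisfies $\msecat(p)=n<\secat(p)=n+1$.
\end{proposition}
\begin{proof}
Put $m=2n+2$. In Sections~\ref{sec:target}--\ref{sec:lower}, take $Z=Z_n$, replace $S^6$ by $S^m$ and $e^{12}$ by $e^{2m}$, and replace $G_2$ and $G_3$ by $G_n$ and $G_{n+1}$. The degrees enter the proofs at the following points only.

The space $W_n$ is $2n$-connected of dimension $m$, with Betti numbers $n+2$ and $n+1$ in degrees $m-1$ and $m$. The rational Hurewicz theorem applies through degree $4n\ge m+2$. Since $m$ is even, Lemma~\ref{lem:skeleta}(ii) holds for $\pi_m$ and $\pi_{m+1}$, and we choose $\lambda\in\pi_m(Z)$ of infinite order.

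The fibre $\Phi=F_n$ is $2n$-connected, so a section exists over $Z$ and $\pi_m(\Phi)=H_m(\Phi)$. This group is the part of degree $n+2$ of $\widetilde H_*(F)^{\otimes(n+1)}$, which again involves only $H_1(F)$ and $H_2(F)$. Thus Lemma~\ref{lem:commute} holds for $\mu\in\pi_m(\Phi)$.

Finally, $x^n\ne0$ on $\CP^n\subset Z$, which gives $\msecat(p)\ge n$.
\end{proof}

\begin{thebibliography}{99}
\raggedright
\bibitem{BH1960}
I.~Berstein and P.~J. Hilton, \emph{Category and generalized Hopf invariants},
Illinois J. Math. \textbf{4} (1960), 437--451.

\bibitem{CV2017}
J.~G. Carrasquel-Vera, \emph{The rational sectional category of certain maps},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), no.~2, 805--813.

\bibitem{FH1982}
Y.~F\'elix and S.~Halperin, \emph{Rational LS category and its applications},
Trans. Amer. Math. Soc. \textbf{273} (1982), no.~1, 1--38.

\bibitem{FHT2001}
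Y.~F\'elix, S.~Halperin and J.-C. Thomas, \emph{Rational Homotopy Theory},
Graduate Texts in Mathematics, vol.~205, Springer-Verlag, New York, 2001.

\bibitem{FGKV2006}
L.~Fern\'andez Su\'arez, P.~Ghienne, T.~Kahl and L.~Vandembroucq,
\emph{Joins of DGA modules and sectional category},
Algebr. Geom. Topol. \textbf{6} (2006), 119--144.

\bibitem{Ganea1967}
T.~Ganea, \emph{Lusternik--Schnirelmann category and strong category},
Illinois J. Math. \textbf{11} (1967), 417--427.

\bibitem{GGV2019}
J.~Gonz\'alez, M.~Grant and L.~Vandembroucq,
\emph{Hopf invariants for sectional category with applications to topological robotics},
Q. J. Math. \textbf{70} (2019), 1209--1252; arXiv:1405.6891.

\bibitem{Halperin1977}
S.~Halperin, \emph{Finiteness in the minimal models of Sullivan},
Trans. Amer. Math. Soc. \textbf{230} (1977), 173--199.

\bibitem{Hess1991}
K.~P. Hess, \emph{A proof of Ganea's conjecture for rational spaces},
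Topology \textbf{30} (1991), no.~2, 205--214.

\bibitem{Parent2026}
P.-E. Parent, \emph{Sectional category versus module sectional category for retractive maps},
arXiv preprint, October 2026.

\bibitem{SST2002}
H.~Scheerer, D.~Stanley and D.~Tanr\'e,
\emph{Fibrewise construction applied to Lusternik--Schnirelmann category},
Israel J. Math. \textbf{131} (2002), 333--359.

\bibitem{SS1999}
H.~Scheerer and M.~Stelzer, \emph{Fibrewise infinite symmetric products and M-category},
Bull. Korean Math. Soc. \textbf{36} (1999), 671--682.

\bibitem{Schwarz1966}
A.~S. Schwarz, \emph{The genus of a fiber space},
Amer. Math. Soc. Transl. (2) \textbf{55} (1966), 49--140.

\bibitem{Stanley2000}
D.~Stanley, \emph{The sectional category of spherical fibrations},
Proc. Amer. Math. Soc. \textbf{128} (2000), no.~10, 3137--3143.
\end{thebibliography}
\end{document}
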